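# Eight Baxter families from one growth rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Felsner, Fusy, Noy and Orden proved that eight families of permutations, trees, paths, rectangulations and oriented planar maps are in bijection and are counted by the Baxter summands $\Theta_{k,\ell}$. We give a short, self-contained proof. The main new step is that a 2-orientation itself prescribes how to fold the face at its root edge, and that undoing this fold is the classical Baxter succession rule. This removes the structure theory of planar orientations from the proof.

## 1. The theorem

Fix $k,\ell\ge0$ and put $n=k+\ell+1$. The following objects have *type* $(k,\ell)$ and *size* $n$. Plane graphs are connected and are taken up to orientation-preserving homeomorphism.

**(Q) 2-orientations.** A *quadrangulation* is a simple plane graph on at least four vertices whose faces all have degree 4, and hence are bounded by 4-cycles. Its vertices are properly coloured black and white, and the two black outer vertices are named $s$ and $t$. In a *2-orientation*, every vertex other than $s,t$ has outdegree 2. We require $k+2$ white and $\ell+2$ black vertices.

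**(S) Separating decompositions.** These are the objects (Q) together with a red–blue edge colouring of the following kind. All edges at $s$ are red and all edges at $t$ are blue. Around any other vertex the edges form a red interval and a blue interval, each containing one outgoing edge. In clockwise order, that edge is the first of its interval at a white vertex and the last at a black vertex.

**(O) Plane bipolar orientations.** These are acyclically oriented plane multigraphs with a root edge $s\to t$ that has the outer face on its left, where $s$ is the only source and $t$ the only sink. We require $k+2$ faces and $\ell+2$ vertices.

**(B) Baxter permutations** of $\{1,\dots,n\}$ with $k$ descents and $\ell$ rises. Such a permutation avoids 2‑41‑3 and 3‑14‑2: it has no subsequence ordered like 2413 or 3142 whose middle two entries are adjacent.

**(T) Twin binary trees.** These are pairs of full binary trees, each with $k+1$ left and $\ell+1$ right leaves, whose reduced fingerprints are reverses of each other. The *reduced fingerprint* lists in order the sides (left or right) of all leaves except the first and last.

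**(A) Twin alternating trees.** An *alternating tree* has its vertices on a line and its edges drawn as non-crossing arcs above the line. Each vertex is the left end of all its arcs (a *left* vertex) or the right end of all of them (a *right* vertex). Twin pairs are defined as in (T), with vertices in place of leaves.

**(R) Diagonal rectangulations.** These are subdivisions of $[0,n]^2$ into rectangles by $k$ horizontal and $\ell$ vertical non-crossing segments, the $m$th segment having $(m,m)$ in its interior.

**(P) Triples of vertex-disjoint lattice paths** with steps $E=(1,0)$ and $N=(0,1)$, from $(0,2),(1,1),(2,0)$ to $(k,\ell+2),(k+1,\ell+1),(k+2,\ell)$ respectively.

**Theorem** ([FFNO]). *For all $k,\ell\ge0$ there are explicit bijections between these eight families, and each has cardinality*
$$
\Theta_{k,\ell}=\frac{2\,(k+\ell)!\,(k+\ell+1)!\,(k+\ell+2)!}{k!\,(k+1)!\,(k+2)!\;\ell!\,(\ell+1)!\,(\ell+2)!}.
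$$

## 2. Earlier proofs and what is new

Baxter permutations were counted by Chung, Graham, Hoggatt and Kleiman [CGHK], and by number of rises by Mallows [Ma]. Bijective proofs were given by Viennot [Vi] and by Dulucq and Guibert [DG], who introduced twin binary trees. The formula for (O) is due to R. J. Baxter [Ba]. Bijections from (O) to (P) appear in [FPS, AP], and in [KMSW] combined with [BFR].

The shortest route to the whole theorem that I can assemble from the literature has three parts.

1. **A succession rule.** The rule originating in [CGHK] connects (B), (O) and (P) (Bonichon, Bousquet-Mélou and Fusy [BBF]; see also [BBGR]), and also (R) [ABP]. The trees are attached by [DG] and a Catalan bijection [GGP, FFNO].
2. **Structure theory, to reach (S) and (Q).** One proves the vertex and face properties of bipolar orientations and their equivalence with separating decompositions of the angular map [FOR]. Alternatively, one proves that the two colours form trees and encodes how the trees interlace [FFNO, FPS]. One must also show that every 2-orientation can be coloured. This is done with left–right paths and Euler counts [FO, FFNO], or through angle labellings [FHKO].
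3. **Enumeration**, by the Gessel–Viennot lemma [GV] and the evaluation of the resulting determinant.

**The main contribution is to eliminate part 2.** Section 4 shows, straight from the outdegree condition, that 2-orientations obey the succession rule. It uses no edge colours, spanning trees, acyclicity, angular maps or book embeddings. To my knowledge this direct enumeration is new. Section 5 then obtains (S) by a single parity argument. Both arguments have antecedents in [FHKO], where face contraction is used to prove that a labelling exists, and the regions of a curve system are 2-coloured to construct "weak labellings".

Section 6 proves part 1 in full. Its growth operations are known, or are translations of known ones, and I claim no novelty for them. They are arranged so that (O) does not need the vertex and face properties either. Section 7 replaces part 3 by Pascal's rule, applied to a form of the classical determinant that factors on sight.

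The only outside facts used are Euler's formula, the Jordan curve theorem and the $3\times3$ Vandermonde determinant. The further applications in [FFNO], to alternating permutations, symmetric objects and Schnyder woods, are separate results and are not treated here.

## 3. The rule

Suppose that each object of a family has a *label* $(i,j)$, and that each object of size $n\ge2$ has a *parent* of size $n-1$. The family *obeys the rule* if it has a single object of size 1, labelled $(1,1)$, and the children of any object of type $(k,\ell)$ and label $(i,j)$ are exactly

- $j$ objects of type $(k+1,\ell)$, labelled $(i+1,1),\dots,(i+1,j)$, and
- $i$ objects of type $(k,\ell+1)$, labelled $(1,j+1),\dots,(i,j+1)$.

These $i+j$ labels are distinct. By induction on size, an object is determined by the sequence of labels of its ancestors and itself, and every sequence allowed by the rule occurs. The sequence also determines the type.

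Hence **any two families obeying the rule are in type-preserving bijection**: take an object apart while recording its labels, and grow the object of the other family with the same labels. In each family below, the condition at size 1 is immediate.

## 4. 2-orientations obey the rule

By Euler's formula, a quadrangulation with $V$ vertices has $2V-4$ edges. So $s$ and $t$ are sinks in every 2-orientation.

Apply the same formula to a 4-cycle $C$ together with its interior. If $m$ vertices lie strictly inside $C$, then exactly $2m$ edges do. The outgoing edges of those $m$ vertices account for all of them. Therefore:

> $(*)$ No edge strictly inside a 4-cycle has its tail on that cycle.

In particular, every inner edge has an inner vertex as its tail.

Let $u$ be the outer vertex following $t$ clockwise. Define the label by
$$(i,j)=(\deg t-1,\ \deg u-1).$$

**Parent.** Let $n\ge2$, and let $f$ be the inner face on the edge $tu$. The edge of $f$ opposite $tu$ is an inner edge, since otherwise $f$ would be bounded by the outer cycle and $n$ would be 1. Write this edge as $x\to q$. By $(*)$, $x$ is an inner vertex.

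Name the vertices of $f$ cyclically $y,p,x,q$, so that $\{y,p\}=\{t,u\}$. By $(*)$ again, $xp$ is directed $x\to p$. Thus *both outgoing edges of $x$ lie on $f$*.

Now *fold* $f$: delete these two edges and slide $x$, with its remaining edges, across $f$ onto $y$.

```
    outer face                   outer face
   y --------- p                y --------- p
   |           ^      fold      | \ \
   |     f     |     ------>    |  \ \
   q <-------- x                q   edges that entered x
                \ \
           edges entering x
```

The face $f$ disappears. The edges $yp,yq$ take the places of $xp,xq$ on the neighbouring faces, so all faces still have degree 4. The outer cycle is unchanged, and so is the outdegree of every remaining vertex.

A double edge could arise only if $x$ and $y$ had a common neighbour $z\ne p,q$. The cycle $ypxz$ would then enclose $f$, because the other side of $yp$ is the outer face. The edge $x\to q$ would lie strictly inside this cycle, contradicting $(*)$. So the fold is a 2-orientation of size $n-1$, which we take as the parent.

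**Children.** To undo a fold we must choose $y\in\{t,u\}$, which determines $p$, and an edge $yq\ne yp$. List the edges at $y$ as $e_0=yp,e_1,\dots,e_d$, turning through the inner faces, and let $yq=e_c$ with $1\le c\le d$. Transfer $e_1,\dots,e_{c-1}$ to a new vertex $x$ with the colour of $y$. Add $x\to p$ and $x\to q$, creating the face $ypxq$.

Every choice works. The neighbours of $x$ are distinct, so the result is a quadrangulation. The transferred edges are incoming by $(*)$, so it is 2-oriented. In the new face the edge opposite $tu$ is $x\to q$, so its parent is the object we started with.

The degree of $p$ rises by one, and $\deg y-1$ becomes $d-c+1$, which runs through $1,\dots,d$. For $y=u$ we add a white vertex and obtain the labels $(i+1,1),\dots,(i+1,j)$. For $y=t$ we add a black vertex and obtain $(1,j+1),\dots,(i,j+1)$. ∎

## 5. Separating decompositions

*Every 2-orientation has exactly one colouring that makes it a separating decomposition.*

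**Proof.** Let each edge mark a corner at its tail: the corner just before it clockwise if the tail is white, and just after it if the tail is black. Then $s,t$ have no marked corners, and every other vertex has two. The conditions in (S) say precisely that

1. around each vertex, the colour changes exactly at the marked corners, and
2. the edges at $s$ are red and those at $t$ are blue.

By connectedness there is at most one such colouring.

Whichever way an edge is oriented, its mark lies on the left when the edge is traversed from white to black. Walking around a face with the face on our left, we traverse exactly two edges from white to black, and they are opposite. So every face, including the outer one, has exactly two marked corners. Join them by an arc inside the face.

These arcs form disjoint simple closed curves avoiding $s$ and $t$. Colour an edge red if an even number of the curves separate it from $s$, and blue otherwise. Condition 1 holds, and the edges at $s$ are red. The two outgoing edges $u\to s$ and $u\to t$ of $u$ get different colours, so the edges at $t$ are blue. ∎

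## 6. The other families

### 6.1 Paths obey the rule

Write the upper, middle and lower paths as words $U,M,L$. After equally many steps, the paths lie on a common antidiagonal, and they cannot change order without meeting. So they are disjoint exactly when prefixes of $U,M,L$ of equal length always contain weakly increasing numbers of $E$'s. Equivalently:

> For each $m$, the $m$th letters $E$ of $U,M,L$ are preceded by weakly decreasing numbers of $N$'s.

The label is $(i,j)$ if $U$ ends with exactly $i-1$ letters $E$ and $L$ ends with exactly $j-1$ letters $N$.

If $M$ ends with $E$, form the parent by deleting the last $E$ from each word. This preserves the displayed condition. To undo it we append $E$ to $M$, and the condition forces us to append $E$ to $U$. In $L$, the new last $E$ may go in any of the $j$ positions before, within or after the final run of $N$'s. This gives the labels $(i+1,1),\dots,(i+1,j)$.

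The case where $M$ ends with $N$ is symmetric, by exchanging $E\leftrightarrow N$ and $U\leftrightarrow L$. ∎

### 6.2 Baxter permutations obey the rule

Let $i$ count the right-to-left maxima (entries larger than all later ones), and let $j$ count the right-to-left minima. Form the parent by deleting the last entry and renumbering. It is again Baxter.

Append to a Baxter permutation $\sigma$ a new real value $v$ larger than its last entry. After renumbering, the result depends only on the largest entry $b$ of $\sigma$ below $v$. We claim that *$\sigma v$ is Baxter if and only if $b$ is a right-to-left maximum of $\sigma$.*

Suppose $b$ is not one. Then some entry after $b$ exceeds $b$, and hence exceeds $v$. Let $d$ be the last such entry. It has a successor $a$ in $\sigma$, and $a<b$. So $b,d,a,v$ is an occurrence of 2‑41‑3.

Suppose $b$ is one, and that $\sigma v$ contains a forbidden pattern, necessarily ending in $v$. The largest entry of the pattern exceeds $b$, so it precedes $b$. The smallest entry is not $b$: otherwise the pattern would be 2‑41‑3, and its first entry would have a value between $b$ and $v$. So $b$ comes after both adjacent middle entries. Replacing $v$ by $b$ gives a forbidden pattern in $\sigma$, a contradiction. This proves the claim.

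If $b$ is the $c$th right-to-left maximum from the left, then $\sigma v$ has one more rise and has label $(c,j+1)$. Here $c$ runs through $1,\dots,i$. Appending a value smaller than the last entry is symmetric, since reversing the order of values exchanges the two patterns. ∎

### 6.3 Twin binary trees obey the rule

Replace the second tree by its mirror image. The twin condition then says that corresponding leaves of the two trees, other than the first and last, have opposite sides. Let $i$ and $j$ be the depths of the two last leaves.

To form the parent pair, in each tree replace the subtree at the node just above the last leaf by that node's left subtree. Only the new last leaf can change side, so the pair remains twin.

To undo this in the first tree, choose one of the $i+1$ nodes on the path from the root to the last leaf. Replace its subtree $X$ by a node with left subtree $X$ and a new right leaf. The new leaf has depth $1,\dots,i+1$ according to the choice. The old last leaf becomes a left leaf exactly when the new depth is $i+1$, and no other leaf changes side. The second tree behaves in the same way.

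The new pair is therefore twin if and only if exactly one of the two depths increases. The first tree gains a left leaf exactly when its depth increases. This is the rule. ∎

### 6.4 Alternating trees correspond to binary trees

Take an alternating tree on $0,\dots,n$ with $n\ge1$, and let $q$ be the largest neighbour of $0$. No arc leaves $[0,q]$: not from $0$ by the choice of $q$, not from the right vertex $q$, and not from a vertex in between because arcs do not cross. Hence $q=n$.

Deleting the arc $\{0,n\}$ leaves two alternating trees, containing $0$ and $n$ respectively. They do not cross, so they occupy complementary intervals. Conversely, any two alternating trees placed side by side can be joined by an arc between the two extreme vertices.

This is the recursive definition of full binary trees, with a single vertex in the role of a leaf. By induction, the $m$th vertex is a left vertex exactly when the $m$th leaf is a left leaf. Applying this bijection to both trees of a pair identifies (A) with (T). ∎

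### 6.5 Rectangulations obey the rule

No two segments are collinear and no piece has a reflex angle. So each end of a segment lies on the boundary of the square or in the interior of a perpendicular segment.

Let $i$ count the rectangles along the right side and $j$ those along the top. The parent is the restriction to $[0,n-1]^2$, with the last segment discarded.

Let $R$ have size $n$, and consider a child whose new segment $h$, through $(n,n)$, is horizontal. No vertical segment has abscissa $\ge n$. So $h$, and every horizontal segment reaching the right side of $R$, must continue to abscissa $n+1$.

The left end of $h$ is the upper left corner of one of the $j$ top rectangles of $R$, say the $c$th from the left. Vertical segments reaching the top of $R$ strictly to the right of this corner must stop at $h$. The others reaching the top must continue to height $n+1$. Thus $c$ determines the child.

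Each $c$ does give a rectangulation: the rectangles along the right side and the first $c-1$ along the top are stretched, and one rectangle is added above $h$. Its label is $(i+1,c)$. A vertical new segment is symmetric. ∎

### 6.6 Bipolar orientations obey the rule

Every non-root edge lies on a directed path from $s$ to $t$ avoiding the root edge, so $\deg t\ge2$. Every vertex other than $t$ is reached from $s$ without passing through the sink $t$. Hence no face has two corners at $t$, for a closed curve through that face and those corners would separate two neighbours of $t$.

Let $F$ be the face on the right of the root edge, and put $(i,j)=(\deg t-1,\deg F-1)$. Let $e=v\to t$ be the non-root edge of the corner of $F$ at $t$.

Form the parent by deleting $e$ if $v$ has another outgoing edge, and by contracting $e$ otherwise. Deletion creates no source or sink, and so cannot disconnect the graph. In a contraction $v\ne s$, and the merged vertex is a sink, so no directed cycle appears. In both cases we get a bipolar orientation.

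To undo a deletion, draw an edge inside $F$ to $t$ from one of the $j$ other corners of $F$. This adds a face and raises $\deg t$ by one. The face on the right of the root edge now has degree $2,\dots,j+1$, according to the choice.

To undo a contraction, list the non-root edges at $t$ starting from $F$. Transfer the first $c$ of them to a new vertex $v$, and add $v\to t$. Here $1\le c\le i$, since $v$ must not be a source. This adds a vertex and gives the label $(i-c+1,j+1)$.

Neither operation creates a directed cycle, a source or a sink, and in each the new edge is the one removed by the parent map. So these are exactly the children. ∎

## 7. The count

All eight families are now in bijection, so it remains to count (P).

For $m\ge2$ and integers $x\le y\le z$, let $W_m(x,y,z)$ count the triples of disjoint paths from $(0,2),(1,1),(2,0)$ to $(x,m-x),(y,m-y),(z,m-z)$. Three properties determine these numbers.

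1. $W_m(x,y,z)=0$ if two arguments coincide.
2. $W_2(0,1,2)=1$, and $W_2$ vanishes otherwise.
3. For $x<y<z$, removing the last steps gives
$$W_{m+1}(x,y,z)=\sum_{\alpha,\beta,\gamma\in\{0,1\}}W_m(x-\alpha,y-\beta,z-\gamma).$$

With the convention that $\binom ab=0$ unless $0\le b\le a$, put
$$v_m(x)=\left(\binom mx,\binom{m-1}{x-1},\binom{m-2}{x-2}\right)=\binom mx\left(1,\ \frac xm,\ \frac{x(x-1)}{m(m-1)}\right).$$

The determinant with rows $v_m(x),v_m(y),v_m(z)$ has the same three properties. The first is clear. The second holds because $v_2$ vanishes outside $\{0,1,2\}$ and the rows $v_2(0),v_2(1),v_2(2)$ form a unitriangular matrix. The third follows from multilinearity and Pascal's rule $v_{m+1}(x)=v_m(x)+v_m(x-1)$.

So $W_m$ equals this determinant. By the second expression for $v_m$, it is a Vandermonde determinant:
$$W_m(x,y,z)=\frac{(y-x)(z-x)(z-y)}{m^2(m-1)}\binom mx\binom my\binom mz.$$

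Taking $m=k+\ell+2$ gives
$$W_m(k,k+1,k+2)=\frac{2\,m!\,(m-1)!\,(m-2)!}{k!\,(k+1)!\,(k+2)!\;(\ell+2)!\,(\ell+1)!\,\ell!}=\Theta_{k,\ell}.$$
This proves the theorem. ∎

**Remark.** The bijections preserve the label, and also the word recording which coordinate increases at each growth step. That word is the descent word in (B), the middle path in (P), the first reduced fingerprint in (T) and (A), and the sequence of segment directions in (R). Exchanging the two coordinates of every label gives, within each family, a bijection between types $(k,\ell)$ and $(\ell,k)$.

## References

- **[ABP]** E. Ackerman, G. Barequet, R. Y. Pinter, On the number of rectangulations of a planar point set, *J. Combin. Theory Ser. A* 113 (2006).
- **[AP]** M. Albenque, D. Poulalhon, Generic method for bijections between blossoming trees and planar maps, arXiv:1305.1312.
- **[Ba]** R. J. Baxter, Dichromatic polynomials and Potts models summed over rooted maps, *Ann. Comb.* 5 (2001).
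- **[BBF]** N. Bonichon, M. Bousquet-Mélou, É. Fusy, Baxter permutations and plane bipolar orientations, *Sém. Lothar. Combin.* 61A (2010), B61Ah.
- **[BBGR]** N. R. Beaton, M. Bouvel, V. Guerrini, S. Rinaldi, Slicings of parallelogram polyominoes: Catalan, Schröder, Baxter, and other sequences, arXiv:1511.04864.
- **[BFR]** M. Bousquet-Mélou, É. Fusy, K. Raschel, Plane bipolar orientations and quadrant walks, arXiv:1905.04256.
- **[CGHK]** F. R. K. Chung, R. L. Graham, V. E. Hoggatt Jr., M. Kleiman, The number of Baxter permutations, *J. Combin. Theory Ser. A* 24 (1978).
- **[DG]** S. Dulucq, O. Guibert, Stack words, standard tableaux and Baxter permutations, *Discrete Math.* 157 (1996); Baxter permutations, *Discrete Math.* 180 (1998).
- **[FFNO]** S. Felsner, É. Fusy, M. Noy, D. Orden, Bijections for Baxter families and related objects, *J. Combin. Theory Ser. A* 118 (2011); arXiv:0803.1546.
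- **[FHKO]** S. Felsner, C. Huemer, S. Kappes, D. Orden, Binary labelings for plane quadrangulations and their relatives, arXiv:math/0612021.
- **[FO]** H. de Fraysseix, P. Ossona de Mendez, On topological aspects of orientations, *Discrete Math.* 229 (2001).
- **[FOR]** H. de Fraysseix, P. Ossona de Mendez, P. Rosenstiehl, Bipolar orientations revisited, *Discrete Appl. Math.* 56 (1995).
- **[FPS]** É. Fusy, D. Poulalhon, G. Schaeffer, Bijective counting of plane bipolar orientations and Schnyder woods, *European J. Combin.* 30 (2009).
- **[GGP]** I. M. Gelfand, M. I. Graev, A. Postnikov, Combinatorics of hypergeometric functions associated with positive roots, in *The Arnold–Gelfand Mathematical Seminars*, Birkhäuser, 1997.
- **[GV]** I. Gessel, G. Viennot, Binomial determinants, paths, and hook length formulae, *Adv. Math.* 58 (1985).
- **[KMSW]** R. Kenyon, J. Miller, S. Sheffield, D. B. Wilson, Bipolar orientations on planar maps and SLE₁₂, arXiv:1511.04068.
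- **[Ma]** C. L. Mallows, Baxter permutations rise again, *J. Combin. Theory Ser. A* 27 (1979).
- **[Vi]** G. Viennot, A bijective proof for the number of Baxter permutations, 3rd Séminaire Lotharingien de Combinatoire, 1981.
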